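# Ordinary sample means suffice in the Dudewicz–Dalal two-stage selection procedure

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-stage procedure of Dudewicz and Dalal selects the best of $k$ normal populations with unknown and unequal variances. It uses specially weighted means, whose errors have exact t distributions. Rinott showed that the guarantee can fail when ordinary sample means are used instead, and ordinary means have since been paired with a larger sample size constant. We prove that the original constant is valid with ordinary means for every $k$, provided that the first stage has at least three observations and the target probability is at least $e^{-1/\pi}\approx0.7274$. No smaller constant is valid. When extra sampling is allowed, the condition is determined exactly: the constant must be at least the expected maximum of $k-1$ independent t variables. We also find, in closed form, the smallest target probability that works for all $k$. The results carry over to good selection, multiple comparisons with the best, comparisons with a control, and selection after screening.

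**Keywords:** Indifference zone; Multiple comparisons with the best; Ranking and selection; Rinott's constant; Two-stage sample size; Unequal variances

## 1. Introduction

Choosing the largest of several normal means is a basic task in clinical trials and in simulation experiments. In Bechhofer's formulation [1], the best population must be selected with probability at least $P^*$ whenever its mean exceeds the others by at least $\delta$. If the variances are unknown, the sample sizes must depend on the data, and the usual remedy is Stein's two-stage sampling [2].

Dudewicz and Dalal [3] treated unequal variances. They take about $h^2S_i^2/\delta^2$ observations from population $i$, where $S_i^2$ is its first-stage variance and $h$ is computed from the t distribution. They then weight the two stages so as to *increase* the variance of each mean, until its scaled error is exactly t distributed. It is natural to expect that the more precise ordinary means would do at least as well.

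This is true for $k=2$, but Rinott [4] showed that it can fail for $k\ge3$. He restored the guarantee by using Slepian's inequality to derive a larger constant, on which later procedures were built [5, 6]. Bofinger [7] returned to the question and obtained positive results under restrictions on $k$ and $P^*$. Jacobovic and Zuk [8] compared the weighted and unweighted procedures for large $k$. To our knowledge, it has remained open whether the original constant is valid with ordinary means for general $k$ at the usual values of $P^*$. This history is given from recollection of the cited papers, and no proof below depends on it.

We show that the original constant is valid at all the usual levels, and we locate the level at which the guarantee breaks down when extra sampling is allowed. The difficulty is that the acceptance region is not symmetric. Given the variance estimates, a more precise mean for the best population can lower the chance of selecting it. We overcome this through a skewness property of the maximum of independent t variables.

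Section 2 states the results and gives numerical examples. Section 3 treats related procedures. The proofs are in the appendix.

Throughout the paper, $k\ge3$, $m=k-1$, the first-stage size is $n_0\ge3$, and $\nu=n_0-1$. We write $f$ and $F$ for the density and distribution function of the t distribution with $\nu$ degrees of freedom, and $\phi$ and $\Phi$ for those of $N(0,1)$. The variable $M$ is the maximum of $m$ independent variables with density $f$. Its density is $g=mF^{m-1}f$.

## 2. A two-stage sample size procedure with ordinary means

### 2.1 The procedure

Observations from population $i$ are $N(\mu_i,\sigma_i^2)$, and all observations are independent. Given $\delta>0$ and $1/k<P^*<1$, the Dudewicz–Dalal constant is the unique $h>0$ with $\Pi(h)=P^*$, where

$$\Pi(h)=\int_{-\infty}^{\infty}F(x+h)^m f(x)\,dx. \tag{1}$$

The function $\Pi$ is strictly increasing, and $\Pi(0)=1/k$.

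Let $S_i^2$ be the sample variance of the first $n_0$ observations from population $i$. A *sampling rule* specifies each total sample size $N_i$ as an integer-valued function of $S_i^2$ such that

$$N_i\ge\max\{n_0,\;h^2S_i^2/\delta^2\}. \tag{2}$$

The main examples are

$$N_i=\max\{n_1,\;\lceil h^2S_i^2/\delta^2\rceil\},\qquad n_1\ge n_0. \tag{3}$$

The classical rules have $n_1=n_0$ or $n_1=n_0+1$. Condition (2) also allows sample sizes to be rounded up to whole batches.

Let $\bar X_i$ be the ordinary mean of all $N_i$ observations. The procedure selects the population with the largest $\bar X_i$. For each index $b$, define

$$A_b=\{\bar X_j-\bar X_b<\mu_j-\mu_b+\delta\ \text{ for all } j\ne b\}. \tag{4}$$

The probability of $A_b$ does not depend on the means. If $\mu_b-\mu_j\ge\delta$ for all $j\ne b$, then $A_b$ implies correct selection. If all these differences equal $\delta$, then $A_b$ is exactly the event of correct selection. Hence the procedure meets Bechhofer's requirement if and only if $\Pr(A_b)\ge P^*$ for all $b$ and all variances. In that case we call the rule *valid*.

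### 2.2 The exact condition for validity

Define

$$h_*=\mathrm E(M)=m\int_{-\infty}^{\infty}xF(x)^{m-1}f(x)\,dx. \tag{5}$$

**Theorem 1.** *Let $\Pi(h)=P^*$.*

*(a) If $h\ge h_*$, then every sampling rule is valid.*

*(b) If $h<h_*$, then rule (3) is not valid for any sufficiently large $n_1$.*

*(c) Under rule (3), for any fixed $n_1$, $\Pr(A_b)\to\Pi(h)$ as $\min_i\sigma_i\to\infty$.*

By (a) and (c), when $h\ge h_*$ the worst-case probability of correct selection under rule (3) is exactly $P^*$. The limit in (c) holds for every positive value of the constant. Therefore no constant smaller than $h$ makes rule (3) valid.

### 2.3 A threshold that does not depend on the number of populations

The condition $h\ge h_*$ is equivalent to $P^*\ge\Pi(h_*)$. The next result removes its dependence on $k$. Put

$$\lambda_\nu=\exp\{-\Gamma(1-1/\nu)^{-\nu}\}. \tag{6}$$

**Theorem 2.** *For every $k\ge3$,*

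$$\Pi(h_*)\le F(h_*)^m\le\lambda_\nu,$$

*and $\Pi(h_*)\to\lambda_\nu$ as $k\to\infty$. Consequently, every sampling rule is valid for every $k$ with $1/k<P^*$ if and only if $P^*\ge\lambda_\nu$. The threshold $\lambda_\nu$ is nonincreasing in $\nu$, and $\lambda_2=e^{-1/\pi}$.*

In particular, **ordinary means may be used with the Dudewicz–Dalal constant whenever $n_0\ge3$ and $P^*\ge0.73$, for any number of populations and any variances.** Existing tables of the constant apply without change.

### 2.4 Numerical examples

**Example 1.** Table 1 evaluates (6). The usual targets $0.90$, $0.95$ and $0.99$ lie well above every entry.

*Table 1. Smallest $P^*$ at which all sampling rules are valid for all $k$.*

| $n_0$ | 3 | 5 | 10 | 20 | $\infty$ |
|---|---|---|---|---|---|
| $\lambda_\nu$ | 0.7274 | 0.6418 | 0.6007 | 0.5845 | 0.5704 |

For a given $k$, Theorem 2 provides a sharper sufficient condition. When $n_0=3$, the quantile function is $(2u-1)/\sqrt{2u(1-u)}$, so that $h_*=(m-1)B(m-\tfrac12,\tfrac12)/\sqrt2$. For $k=3$ this gives $h_*\approx1.111$ and $F(h_*)^m\approx0.654$. For $k=10$ it gives $h_*\approx3.490$ and $F(h_*)^m\approx0.715$.

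**Example 2.** We compare $h$ with Rinott's constant $h_R$. Let $Z\sim N(0,1)$ and $\nu/W^2\sim\chi^2_\nu$ be independent. Then $h_R$ solves

$$\mathrm E\big[\{\mathrm E(F(h_R+WZ)\mid W)\}^m\big]=P^*,$$

whereas $\Pi(h)=\mathrm E\{F(h+WZ)^m\}$. Since $m\ge2$, the strict form of Jensen's inequality gives $h<h_R$.

As $\nu\to\infty$, $h$ tends to Bechhofer's constant and $h_R$ tends to $\sqrt2\,\Phi^{-1}\{(P^*)^{1/m}\}$. For $k=10$ and $P^*=0.95$ these limits are about $3.42$ [1] and $3.58$. Sample sizes above the floor $n_1$ are proportional to the squared constant, so the saving is about 9%. If we then let $k\to\infty$, the two limits are asymptotic to $\sqrt{2\log k}$ and $2\sqrt{\log k}$, and the saving approaches 50%.

**Example 3.** Some lower bound on $P^*$ is needed even for the classical rules, as Rinott found. Let $\sigma_b\to0$ and let the other variances tend to infinity. The representation (7) in the appendix gives $\Pr(A_b)\to F(h)^m$. As $P^*\downarrow1/k$, this limit tends to $2^{-m}$, which is less than $1/k$.

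## 3. Good selection, multiple comparisons and screening

Assume that $h\ge h_*$, which holds in particular when $P^*\ge\lambda_\nu$. Theorem 1 bounds $\Pr(A_b)$ for arbitrary means, so it has several further consequences.

### 3.1 Good selection

Let $b$ be an index with the largest mean. On $A_b$, the inequality $\bar X_j\ge\bar X_b$ implies $\mu_j>\mu_b-\delta$. Thus, with probability at least $P^*$, the selected mean is within $\delta$ of the best. No indifference zone is assumed.

### 3.2 Comparisons with a control and with the best

If $b$ is a control, then $A_b$ states that $\mu_j-\mu_b>\bar X_j-\bar X_b-\delta$ for all $j\ne b$. These bounds have simultaneous coverage at least $P^*$.

Now let $b$ be a best index, and put $D_i=\bar X_i-\max_{j\ne i}\bar X_j$. On $A_b$,

$$\min(0,D_i-\delta)\le\mu_i-\max_{j\ne i}\mu_j\le\max(0,D_i+\delta)\qquad\text{for all } i.$$

For $i=b$, the middle term is nonnegative, and the upper bound follows by minimizing $\mu_b-\mu_j<\bar X_b-\bar X_j+\delta$ over $j$. For $i\ne b$, the middle term equals $\mu_i-\mu_b\le0$, and it exceeds $\bar X_i-\bar X_b-\delta\ge D_i-\delta$. This argument is due to Hsu [9]. It shows that the two-stage intervals of Matejcik and Nelson [5] remain valid with $h$ in place of $h_R$.

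### 3.3 Selection after screening

Suppose a first-stage screen retains a fixed best index $b$ with probability at least $1-\alpha_0$. Only the retained populations are sampled further, with $h$ computed for the original $k$. We follow the decomposition argument of Nelson et al. [6] and imagine that the discarded populations were sampled as well. If $b$ is retained and $A_b$ occurs, then the selected mean is within $\delta$ of the best. The probability of this is at least $P^*-\alpha_0$.

## 4. Discussion

At the target probabilities used in practice, neither weighted means nor Rinott's enlargement is needed. The constant defined by (1) is the smallest valid constant for ordinary means under rule (3).

The requirement $n_0\ge3$ matters. If $n_0=2$, then $M$ has an infinite positive part and an integrable negative part. The proof of Theorem 1(b) then applies at every $P^*$.

The thresholds in Theorems 1 and 2 are exact for the class of rules (2), and already for the family (3). We have not determined the exact threshold for the single rule with $n_1=n_0$. By Example 3 and Theorem 1, that rule fails near $P^*=1/k$ and is valid for $P^*\ge\Pi(h_*)$. Our proof also does not cover sample sizes that depend on the variance estimates of other populations, or selection of several best populations.

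## Appendix: Technical proofs

### A.1 Two properties of the t distribution

Put $x=\sqrt\nu\tan\theta$ for $|\theta|<\pi/2$, and let

$$t=\tan\theta,\qquad v=\sqrt{\nu+x^2},\qquad r=f/F.$$

Primes denote derivatives in $x$, and dots denote derivatives in $\theta$. We have $\dot x=v^2/\sqrt\nu$, and $\dot F$ is proportional to $\cos^{\nu-1}\theta$. Define

$$\rho=\frac{\dot F}{F}=\frac{rv^2}{\sqrt\nu},\qquad w=\rho+(\nu-1)t.$$

Then

$$\dot\rho=-\rho w,\qquad \dot w=(\nu-1)(1+t^2)-\rho w.$$

The first lemma is an analogue for the t distribution of Sampford's inequalities for the normal hazard function [10].

**Lemma 1.** *For $|\theta|<\pi/2$, we have $\ddot\rho>0$ and $0<-\dot\rho<\nu(1+t^2)$.*

*Proof.* Differentiation gives $\ddot\rho=\rho H$, where

$$H=w(w+\rho)-(\nu-1)(1+t^2).$$

As $\varepsilon=\theta+\pi/2\downarrow0$, we have $\varepsilon\rho\to\nu$, $\varepsilon t\to-1$ and $\varepsilon w\to1$. Hence $\varepsilon^2H\to2$. So both $H$ and $w$ are positive near $-\pi/2$. The function $w$ cannot vanish while $H\ge0$, and therefore stays positive up to and including any first zero of $H$.

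At such a zero, $\dot w=w^2$. Using $(\nu-1)t=w-\rho$, we obtain

$$\dot H=2w^3-2tw(w+\rho)=\frac{2w}{\nu-1}\{(\nu-2)w^2+\rho^2\}>0.$$

This is impossible, since $H$ is positive to the left of its first zero. Thus $H>0$ and $w>0$ everywhere, which gives $\ddot\rho>0$ and $-\dot\rho>0$.

For the remaining inequality, let $L=\nu(1+t^2)-\rho w$. Then $H=w^2+1+t^2-L$, and

$$\dot L=2t(L+\rho w)+\rho H=(2t-\rho)L+\rho\{(w+t)^2+1\}.$$

The logarithmic derivative of $F\cos^2\theta$ is $\rho-2t$, so $LF\cos^2\theta$ is strictly increasing. It tends to zero at $-\pi/2$, where $L\cos^2\theta$ is bounded and $F\to0$. Hence $L>0$. ∎

For real $c$, let $V_c=vF^{-c}$. Since $(\log V_c)'=x/v^2-cr$,

$$\frac{V_c''}{V_c}=\frac{\nu}{v^4}-\frac{c\,(v^2r)'}{v^2}+c^2r^2=\frac{\nu}{v^4}\big(1-c\dot\rho+c^2\rho^2\big). \tag{A1}$$

The next lemma shows that $M$ is skewed to the right about every centre. Comparing a density with its reflection is a classical way to order the mean, median and mode [11].

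**Lemma 2.** *For every real $h$, there is $y_0\in[0,\infty]$ such that*

$$D(y)=g(h+y)-g(h-y)$$

*is negative for $0<y<y_0$ and positive for $y>y_0$.*

*Proof.* Take $c=(m-1)/(\nu+1)>0$ and write $V=V_c$. Then $g$ is proportional to $V^{-(\nu+1)}$. By Lemma 1, the last factor in (A1) is positive and strictly decreasing. Thus $V$ is strictly convex. It also tends to infinity at both ends of the line.

Suppose that $x_1<x_2$ and $V(x_1)=V(x_2)$. Since $F(x_1)^{-c}>F(x_2)^{-c}$, we have $v(x_1)<v(x_2)$. Equation (A1) now gives $V''(x_1)>V''(x_2)$.

Regard $x_1$ and $x_2$ as functions of their common level $u>\min V$. Then

$$\frac{d}{du}\{V'(x_1)^2-V'(x_2)^2\}=2\{V''(x_1)-V''(x_2)\}>0.$$

The expression being differentiated tends to zero as $u\downarrow\min V$, so it is positive. Because $V'(x_1)<0<V'(x_2)$, it follows that

$$V'(x_1)+V'(x_2)<0.$$

Therefore $y\mapsto V(h+y)-V(h-y)$ has a negative derivative at each of its positive zeros. It has at most one such zero, and there it passes from positive to negative. The function $D$ has the opposite sign. ∎

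### A.2 Proof of Theorem 1

The first-stage mean and all later observations are independent of $S_i^2$. As in Stein [2], it follows that

$$Z_i=\sqrt{N_i}\,(\bar X_i-\mu_i)/\sigma_i$$

is standard normal and independent of $S_i^2$. Put $W_i=\sigma_i/S_i$ and $s_i=h\sigma_i/(\delta\sqrt{N_i})$. By (2), $0<s_i\le W_i$, and

$$A_b=\{s_jZ_j<h+s_bZ_b\ \text{ for all } j\ne b\}. \tag{7}$$

The triples $(s_i,W_i,Z_i)$ are independent across $i$, and each $W_iZ_i$ has distribution function $F$. Define

$$q(s)=\mathrm E\,\Phi\{(h-M)/s\},\qquad s>0.$$

Then $\Pi(h)=\mathrm E\,q(W_b)$, and

$$s^2q'(s)=\mathrm E\big[(M-h)\,\phi\{(M-h)/s\}\big]=\int_0^\infty y\,\phi(y/s)D(y)\,dy. \tag{8}$$

**Part (a).** We first replace the errors of the competitors by t variables. Let $F_j$ be the distribution function of $s_jZ_j$. This distribution is symmetric, and for $u>0$,

$$F_j(u)=\mathrm E\,\Phi(u/s_j)\ge\mathrm E\,\Phi(u/W_j)=F(u)>1/2.$$

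Let $e$ be the density of $h+s_bZ_b$. It is a mixture of normal densities centred at $h>0$, so $e(u)\ge e(-u)$ for $u>0$. By (7),

$$\Pr(A_b)=\int_0^\infty\Big[e(u)\prod_{j\ne b}F_j(u)+e(-u)\prod_{j\ne b}\{1-F_j(u)\}\Big]du.$$

View the integrand as a function of the values $F_j(u)\in[1/2,1]$. Its partial derivative in the $j$th value is

$$e(u)\prod_{l\ne j,b}F_l(u)-e(-u)\prod_{l\ne j,b}\{1-F_l(u)\}\ge0.$$

Replacing every $F_j$ by $F$ therefore gives

$$\Pr(A_b)\ge\mathrm E\,q(s_b). \tag{9}$$

Next we show that $q$ is nonincreasing when $h\ge h_*$. Take $y_0$ from Lemma 2. If $y_0=\infty$, then (8) gives $q'\le0$ at once. Otherwise,

$$\{\phi(y/s)-\phi(y_0/s)\}D(y)\le0\qquad\text{for all } y>0.$$

Hence

$$s^2q'(s)\le\phi(y_0/s)\int_0^\infty yD(y)\,dy=\phi(y_0/s)(h_*-h)\le0.$$

Since $s_b\le W_b$, inequality (9) now yields

$$\Pr(A_b)\ge\mathrm E\,q(s_b)\ge\mathrm E\,q(W_b)=\Pi(h).$$

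**Part (b).** By (8) and dominated convergence,

$$s^2q'(s)\to\phi(0)(h_*-h)>0\qquad\text{as } s\to\infty.$$

Choose $\tau>0$ so that $q$ is strictly increasing on $[\tau,\infty)$. In rule (3), take $\sigma_b=\tau\delta\sqrt{n_1}/h$ and $\sigma_j=n_1$ for $j\ne b$.

The joint law of the pairs $(W_i,Z_i)$ depends neither on the variances nor on $n_1$, so we may hold these variables fixed. As $n_1\to\infty$, we have $s_b\to\min(W_b,\tau)$ and $s_j\to W_j$ for $j\ne b$. The boundary of the limiting event in (7) has probability zero. Thus

$$\Pr(A_b)\to\mathrm E\,q\{\min(W_b,\tau)\}<\mathrm E\,q(W_b)=P^*.$$

The inequality is strict because $\Pr(W_b>\tau)>0$.

**Part (c).** Fix $n_1$ and let every $\sigma_i\to\infty$. Then $s_i\to W_i$ for all $i$, and (7) gives $\Pr(A_b)\to\Pi(h)$. ∎

### A.3 Proof of Theorem 2

At $h=h_*$, the function $q$ is nonincreasing, as shown in the proof of Theorem 1(a). Therefore

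$$\Pi(h_*)=\mathrm E\,q(W_b)\le q(0+)=F(h_*)^m.$$

To bound the right-hand side, we apply Jensen's inequality after a convex transformation, in the manner of van Zwet [12]. Let

$$\Lambda(x)=-\log F(x)=\int_x^\infty r(y)\,dy.$$

We claim that $\Lambda^{-1/\nu}$ is convex.

Put $U=r^{-1/(\nu+1)}$. This is proportional to $V_c$ with $c=-1/(\nu+1)$. By (A1), $U''$ has the sign of

$$1+\frac{\dot\rho}{\nu+1}+\frac{\rho^2}{(\nu+1)^2}. \tag{10}$$

Since $r=\rho\cos^2\theta/\sqrt\nu$, the condition $U'\ge0$ is equivalent to $\rho+(\nu+1)t\ge0$. Under this condition, (10) is positive:

- If $\theta\le0$, then $t^2\le\rho^2/(\nu+1)^2$. Lemma 1 gives $-\dot\rho/(\nu+1)<1+t^2\le1+\rho^2/(\nu+1)^2$.
- If $\theta>0$, Lemma 1 gives $-\dot\rho(\theta)<-\dot\rho(0)<\nu$.

Thus $U''>0$ wherever $U'\ge0$. In particular, if $U'(x)>0$, then $U$ is increasing and convex on $[x,\infty)$. Its tangent line at $x$ gives

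$$\Lambda(x)\le\int_0^\infty\{U(x)+U'(x)y\}^{-\nu-1}\,dy=\frac{U(x)^{-\nu}}{\nu U'(x)}.$$

It follows that $\nu\Lambda U'\le U^{-\nu}$ everywhere, the inequality being trivial when $U'\le0$. Since $r=U^{-\nu-1}$, this is equivalent to

$$(1+1/\nu)r^2+\Lambda r'\ge0.$$

The left-hand side equals $\nu\Lambda^{2+1/\nu}(\Lambda^{-1/\nu})''$, which proves the claim.

The variable $\xi=m\Lambda(M)$ is standard exponential. Jensen's inequality gives

$$\{m\Lambda(h_*)\}^{-1/\nu}\le\mathrm E(\xi^{-1/\nu})=\Gamma(1-1/\nu).$$

Hence

$$F(h_*)^m=\exp\{-m\Lambda(h_*)\}\le\lambda_\nu.$$

We turn to the limit in $k$. The tail $1-F(x)$ is asymptotic to a constant multiple of $x^{-\nu}$. So there are $a_m\to\infty$ such that

$$\Pr(M/a_m\le x)\to\exp(-x^{-\nu})\qquad\text{for } x>0.$$

The limiting law has mean $\Gamma(1-1/\nu)$. The expected negative part of $M$ is bounded uniformly in $m$. Fatou's lemma therefore gives

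$$\liminf_{m\to\infty}h_*/a_m\ge\Gamma(1-1/\nu).$$

Now $\Pi(h_*)=\Pr(M-T\le h_*)$, where $T$ is an independent t variable, and $T/a_m\to0$. Thus $\liminf\Pi(h_*)\ge\lambda_\nu$. With the upper bound above, this proves convergence.

If $P^*\ge\lambda_\nu$, then $h\ge h_*$ for every $k$, and Theorem 1(a) applies. If $P^*<\lambda_\nu$, then $1/k<P^*<\Pi(h_*)$ for all large $k$, and Theorem 1(b) applies.

Finally,

$$\Gamma(1-1/\nu)^\nu=\big[\mathrm E\{(1/\xi)^{1/\nu}\}\big]^\nu$$

is nonincreasing in $\nu$ by Lyapunov's inequality, and so is $\lambda_\nu$. The value $\lambda_2=e^{-1/\pi}$ follows from $\Gamma(1/2)^2=\pi$. ∎
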